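\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\qed}{\mbox{}\hspace*{\fill}\nolinebreak\mbox{$\rule{0.6em}{0.6em}$}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\match}{\textsc{Match}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\par\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed\par\medskip}

\begin{document}

\title{\Large Perfect Matchings via Edge-Disjoint Routes in Regular Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goel, Kapralov, and Khanna showed in 2009 that a perfect matching in a
$d$-regular bipartite graph with $n$ vertices per side and $m=nd$ edges can be
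found in $O(\min\{m,\frac{n^2\ln^3 n}{d}\})$ expected time. The simplest
previous proof that we know combines two unrelated algorithms: their later
$O(n\ln n)$ random walk algorithm, analyzed through a Markov chain, and the
$O(m)$ algorithm of Cole, Ost, and Schirra, which relies on splay trees.

We derive both bounds from one elementary observation. If a matching leaves $k$
vertices free on each side, then the free vertices are joined by $kd$
edge-disjoint ``routes'', which themselves form a $d$-regular bipartite graph.
By counting, the average route has length at most $n/k$, and this gives the
$O(n\ln n)$ bound. A perfect matching among the routes lets us lower the degree
of the original graph by one, and this gives the $O(m)$ bound through the
recurrence $T(m)\le O(m)+T(m/4)+T(m/2)$. The proof is self-contained, and the
algorithms use only arrays and lists.
\end{abstract}

\section{Introduction}

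Let $G=(P,Q,E)$ be a bipartite graph in which all vertices have degree
$d\ge 1$. The two sides then have a common size $n$, and there are $m=nd$ edges.
K\"onig~\cite{konig} proved in 1916 that such a graph has a perfect matching.
Finding one quickly is the central step in edge coloring bipartite graphs, and
hence in applications such as timetabling and switch scheduling.

The algorithm of Hopcroft and Karp~\cite{hk}, which makes no use of regularity,
solves the problem in $O(m\sqrt n)$ time. An even degree can be halved in linear
time by means of Euler tours, so $O(m)$ time suffices when $d$ is a power of
two~\cite{gabow,gk}. Odd degrees are the obstacle. Following work of Cole and
Hopcroft~\cite{ch} and an $O(md)$ algorithm of Schrijver~\cite{schrijver}, the
bound $O(m)$ was reached for all $d$ by Cole, Ost, and Schirra~\cite{cos}. They
sparsify the graph and then accelerate Schrijver's method by storing paths in
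splay trees. Later algorithms avoid such data structures at some cost in time:
$O(m+n\ln n\ln d)$ for those of Rizzi~\cite{rizzi} and of Makino, Takabatake, and
Fujishige~\cite{mtf}, and $O(m\ln m)$ for that of Alon~\cite{alon}.

Goel, Kapralov, and Khanna~\cite{gkk1} found that randomization permits sublinear
time. In~\cite{gkk2} they proved the bound
$O(\min\{m,\frac{n^2\ln^3 n}{d}\})$, invoking~\cite{cos} for the first term and
obtaining the second from cut sparsification, an uncrossing theorem, and a
refined analysis of the Hopcroft-Karp algorithm. Soon afterwards~\cite{gkk3} they
improved the second term to $O(n\ln n)$, by a much simpler algorithm that finds
augmenting paths with a random walk. The first term continued to depend
on~\cite{cos}: for general $d$ with $1\ll d\ll\ln n$, none of the other
algorithms above is known to run in $O(m)$ time. See~\cite{dhp} for a recent
account of the problem that also covers non-bipartite graphs.

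\paragraph{Our Results and Techniques:}
We give a short proof of the main theorem of~\cite{gkk2}, in the stronger form
that follows from~\cite{cos} and~\cite{gkk3} together. The proof uses no result
of these or any other papers.

\begin{theorem}\label{thm:main}
A perfect matching in a simple $d$-regular bipartite graph with $n\ge2$ vertices
per side, given by adjacency arrays, can be found in $O(\min\{m,n\ln n\})$
expected time, and hence in $O(\min\{m,\frac{n^2\ln^3 n}{d}\})$ expected time.
\end{theorem}

Consider a matching that leaves $k$ vertices free on each side. At each matched
pair, connect the $d$ edges at one vertex bijectively to the $d$ edges at the
other. This strings edges together into $kd$ disjoint \emph{routes} between free
vertices, and we use the routes in two ways. First, they share only $nd$ edges
among them, so a random route is short and can be used to enlarge the matching.
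Second, the routes form a $d$-regular graph on the free vertices. We find a
perfect matching of this smaller graph recursively and delete its routes from
$G$. After adjusting the multiplicities of the matched edges, we are left with a
$(d-1)$-regular graph. Thus an odd degree can be made even, and Euler tours do
the rest.

The first use is a new analysis of the algorithm of~\cite{gkk3}. The walk, the
$O(n/k)$ estimate, and the harmonic sum are due to that paper. We replace its
argument about stationary distributions and return times by a count, which is in
essence the familiar proof of Kac's recurrence formula~\cite{kac} for a
permutation. The second use is our main contribution, and replaces the whole
algorithm of~\cite{cos}. Removing the ends of an edge and pairing up the loose
edges is an old device, going back at least to Frink~\cite{frink} for cubic
graphs, but we have not seen Lemma~\ref{lem:peel} or the resulting recursion
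elsewhere.

\paragraph{Organization:}
Section~\ref{sec:prelim} fixes notation and proves two standard facts.
Section~\ref{sec:routes} introduces routes and their two uses, and
Section~\ref{sec:algo} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:det}, which is not needed for that proof, makes the $O(m)$
algorithm deterministic.

\section{Preliminaries}
\label{sec:prelim}

From now on graphs may have parallel edges. Edges are written $(u,v)$ with
$u\in P$ and $v\in Q$. As in~\cite{gkk2,gkk3}, the edges at each vertex are
stored in an array in arbitrary order, and drawing a uniformly random index takes
constant time.

Given a matching $M$, a vertex is \emph{free} if $M$ does not cover it, and
otherwise its partner in $M$ is its \emph{mate}. We always write $k=n-|M|$ for
the number of free vertices on each side. An \emph{augmenting walk} of length
$\ell$ is a sequence of edges $(u_1,v_1),\ldots,(u_\ell,v_\ell)$ such that $u_1$
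and $v_\ell$ are free and $u_{i+1}$ is the mate of $v_i$ for all $i<\ell$.
Vertices may repeat. The first lemma is the usual erasure of loops by last exits,
as in~\cite{wilson}.

\begin{lemma}\label{lem:erase}
Given an augmenting walk of length $\ell$, we can increase the size of $M$ by one
in $O(\ell)$ time.
\end{lemma}
\begin{proof}
Record for each $u_i$ the last edge by which the walk leaves it. Now start again
at $u_1$ and always leave by the recorded edge. Each edge taken comes later in
the original walk than the one before, so we reach $v_\ell$ without repeating a
vertex. This is an augmenting path. Add its edges to $M$ in place of the matching
edges between them.
\end{proof}

\begin{lemma}[\cite{gabow,gk}]\label{lem:halve}
If $d$ is even, a $(d/2)$-regular spanning subgraph of $G$ can be found in $O(m)$
time.
\end{lemma}
\begin{proof}
As all degrees are even, a walk along unused edges can get stuck only where it
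began. Repeating such walks splits $E$ into closed trails, which enter and leave
every vertex $d/2$ times in total. Keep the edges traversed from $P$ to $Q$.
\end{proof}

\section{Routes between Free Vertices}
\label{sec:routes}

Throughout this section, $G$ is $d$-regular and $M$ is a matching with $k\ge1$.

\subsection{Routes: Definitions and Properties}

\begin{definition}
A \emph{wiring} consists of a bijection $\sigma_v$, for each matched vertex
$v\in Q$, from the $d$ edges at $v$ to the $d$ edges at the mate of $v$. A
\emph{route} is an augmenting walk that obeys the wiring: each edge $e=(u,v)$
other than the last is followed by $\sigma_v(e)$.
\end{definition}

The edges of $M$ get no special treatment here, and may themselves occur on
routes.

\begin{lemma}\label{lem:routes}
For any wiring, no edge occurs twice on a route or occurs on two routes. Every
edge at a free vertex of $P$ is the first edge of a route, and every edge at a
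free vertex of $Q$ is the last edge of a route. In particular, there are exactly
$kd$ routes, and their total length is at most $nd$.
\end{lemma}
\begin{proof}
Draw an arrow from each edge $e=(u,v)$ with $v$ matched to the edge
$\sigma_v(e)$. An edge $(u,v)$ has one outgoing arrow if $v$ is matched and none
otherwise. It has one incoming arrow if $u$ is matched and none otherwise. So the
arrows partition $E$ into cycles and paths. The paths begin exactly at the edges
with $u$ free and end exactly at the edges with $v$ free, and they are the
routes.
\end{proof}

\begin{definition}
The \emph{route graph} $R$ has the free vertices as its vertices, and one edge
for each route, joining the two ends of that route.
\end{definition}

By Lemma~\ref{lem:routes}, $R$ is a $d$-regular bipartite graph with $k$ vertices
per side.

\subsection{Enlarging the Matching}

We maintain the mates, an array of the free vertices of $P$, and a counter for
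each vertex of $P$. For the empty matching these are initialized in $O(n)$ time.

\begin{lemma}\label{lem:augment}
The size of $M$ can be increased by one in $O(n/k)$ expected time.
\end{lemma}
\begin{proof}
Choose the bijections $\sigma_v$ independently and uniformly at random, and
follow the route that begins with a uniformly random one of the $kd$ possible
first edges. By Lemma~\ref{lem:routes}, its expected length is at most
$nd/(kd)=n/k$.

We reveal values of the bijections only as they are needed. Whenever the route
reaches a matched vertex $v$, it does so along a new edge, so the value of
$\sigma_v$ on that edge is uniform among the still unused edges at the mate of
$v$. The route can therefore be generated as follows:
\begin{quote}
Start at a random free vertex of $P$. Leave the current vertex by a random unused
edge. Stop if the other end is free, and otherwise continue from its mate.
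\end{quote}
Each step takes constant time if we count the used edges at each vertex of $P$
and swap them to the front of its array. At the end, retrace the route to reset
the counters, and apply Lemma~\ref{lem:erase}.
\end{proof}

\begin{remark}
If the input arrays are read-only, one may let the walk reuse edges. To see this,
replace every edge by $r$ parallel copies, which does not change the bound $n/k$.
As $r\to\infty$, the first $t$ steps of our walk converge in distribution to
those of the walk that reuses edges. The length $L$ of the latter thus satisfies
$\expect[\min\{L,t\}]\le n/k$ for every $t$, and so $\expect[L]\le n/k$. This
recovers the main lemma of~\cite{gkk3}.
\end{remark}

\subsection{Lowering the Degree}

\begin{lemma}\label{lem:peel}
Given a wiring and a perfect matching $N$ of its route graph, we can construct in
$O(m)$ time a $(d-1)$-regular graph on $P\cup Q$, each edge of which is a copy of
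an edge of $G$.
\end{lemma}
\begin{proof}
Delete from $G$ all edges on the $k$ routes of $N$. Every free vertex loses
exactly one edge, because $N$ is perfect. Now let $(u,v)\in M$. The bijection
$\sigma_v$ maps the deleted edges at $v$ onto the deleted edges at $u$, so $u$
and $v$ lose the same number of edges, say $j$. If $j\ge1$, add $j-1$ copies of
$(u,v)$. If $j=0$, then $(u,v)$ is still present, and we delete it. In both cases
$u$ and $v$ end with degree $d-1$, and no other vertex is affected.
\end{proof}

\section{An $O(\min\{m,n\ln n\})$ Time Algorithm}
\label{sec:algo}

We first describe a procedure $\match(G)$ that takes $O(m)$ expected time. If
$d=1$, it returns $E$. If $d$ is even, it goes directly to step (S3). Otherwise
it performs all three steps.

\begin{description}
\item[(S1)] Starting from the empty matching, apply Lemma~\ref{lem:augment} until
  $k\le n/4$. If $k=0$, return $M$.
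\item[(S2)] Fix any wiring, build its route graph $R$, and compute
  $N=\match(R)$. Replace $G$ by the $(d-1)$-regular graph of
  Lemma~\ref{lem:peel}.
\item[(S3)] The degree is now even. Halve it by Lemma~\ref{lem:halve}, and return
  the result of $\match$ on the halved graph.
\end{description}

\paragraph{Correctness:}
Both recursive calls are made on regular bipartite graphs of positive degree with
fewer than $m$ edges, so by induction they return perfect matchings. The graph in
the last call has vertex set $P\cup Q$ and consists of copies of edges of the
input. Its perfect matching is therefore a perfect matching of the input.

\paragraph{Running time:}
Step (S1) makes at most $n$ augmentations, each with $k>n/4$ and hence in
constant expected time. In (S2), we can wire the $i$th edge at each matched $v$
to the $i$th edge at its mate, and then trace all the routes in $O(m)$ time. So
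the expected time outside the recursive calls is at most $cm$ for a constant $c$.
The graph $R$ has $kd\le m/4$ edges, and the halved graph has at most $m/2$.
Hence the largest expected time $T(m)$ on graphs with at most $m$ edges satisfies
\[
T(m)\le cm+T(m/4)+T(m/2),
\]
where $T(x)=0$ for $x<1$. By induction, $T(m)\le 4cm$.

\bigskip
\begin{proofof}{Theorem~\ref{thm:main}}
If $d\le\ln n$, run $\match(G)$, which takes $O(m)$ expected time. Otherwise,
start from the empty matching and apply Lemma~\ref{lem:augment} $n$ times, which
takes $\sum_{k=1}^n O(n/k)=O(n\ln n)$ expected time. In both cases the expected
time is $O(\min\{m,n\ln n\})$. Finally, a simple graph has $d\le n$, so
$n\ln n=O(\frac{n^2\ln^3 n}{d})$.
\end{proofof}

\section{A Deterministic $O(m)$ Bound on the Runtime}
\label{sec:det}

Only step (S1) of $\match$ uses randomness. A greedy substitute for it, similar
to the first two phases of~\cite{hk}, recovers the deterministic bound of Cole,
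Ost, and Schirra~\cite{cos}.

\begin{theorem}
A perfect matching in a regular bipartite multigraph can be found
deterministically in $O(m)$ time.
\end{theorem}
\begin{proof}
In (S1), construct $M$ as follows. Find a maximal matching $M_0$ greedily, and
pass once through its edges. If the current edge $(u,v)$ is such that $u$ has a
currently free neighbor $v'$ and $v$ has a currently free neighbor $u'$, replace
it by $(u,v')$ and $(u',v)$. This takes $O(m)$ time, and matched vertices stay
matched.

The final matching $M$ is maximal, so no route has length $1$. Moreover, no edge
of $M$ has free neighbors at both of its ends. Indeed, a surviving edge of $M_0$
failed this test during the pass, and a new edge has an end that was free in
$M_0$, all of whose neighbors are matched. So no route has length $2$ either.
Lemma~\ref{lem:routes} now gives $3kd\le nd$, that is, $k\le n/3$. The worst-case
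running time therefore satisfies $T(m)\le cm+T(m/3)+T(m/2)$ for a constant $c$,
and hence $T(m)\le 6cm$.
\end{proof}

\end{document}
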